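# Linear Ramsey numbers of bounded-degree hypergraphs by resampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that uniform hypergraphs of bounded degree have linear Ramsey numbers. We map the hypergraph into a random monochromatic clique of constant size, and then move each vertex once to make the map injective. The only tools are Ramsey's theorem and Markov's inequality.

## 1. Introduction

For a $k$-uniform hypergraph ($k$-graph) $H$, let $r_q(H)$ be the least $M$ such that every $q$-colouring of the edges of the complete $k$-graph $K_M^{(k)}$ contains a monochromatic copy of $H$. Ramsey's theorem [14] says that $r_q(H)$ is finite. The degree of a vertex is the number of edges containing it.

**Theorem.** *For all $k,q\ge2$ and $\Delta\ge1$ there is a constant $C$ such that every $k$-graph $H$ with $n$ vertices and maximum degree at most $\Delta$ satisfies $r_q(H)\le Cn$.*

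The case $k=3$, $q=2$ is the main theorem of Cooley, Fountoulakis, Kühn and Osthus [4]. We treat all $k$ and $q$ because this takes no extra work.

### Previous results

Chvátal, Rödl, Szemerédi and Trotter [2] proved the theorem for graphs. For hypergraphs, Kostochka and Rödl [11] obtained the bound $n^{1+o(1)}$. The linear bound for $k=3$ was proved in [4] and independently by Nagle, Olsen, Rödl and Schacht [13]. For all $k$ it was proved in [5] and by Ishigami [10]. These four proofs use hypergraph regularity.

Conlon, Fox and Sudakov [3] gave a much shorter proof by iterated dependent random choice. For fixed $k$ and $q$, it gives $C\le 2^{2^{O(\Delta\log\Delta)}}$ when $k=3$ and $C\le \mathrm{tw}_k(O(\Delta))$ when $k\ge4$. Here $\mathrm{tw}_1(x)=x$ and $\mathrm{tw}_{i+1}(x)=2^{\mathrm{tw}_i(x)}$.

The simplest previous proof we know is the recent one of Draganić and Sudakov [6, Sections 2 and 3.4]. It also improves the bound for $k=3$ to $2^{2^{O(\Delta)}}$. By a construction of Bradač, Hunter and Sudakov [1], the bound $\mathrm{tw}_k(O(\Delta))$ is best possible for $q\ge4$.

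### What is new

Our contribution is the proof. It rests on one lemma, which turns a random homomorphism that is *locally* spread out into an embedding.

The proofs in [3] and [6] extend a partial embedding, and must ensure that **every** vertex has linearly many candidates when it is embedded. Both therefore define bad tuples, show that these can be made rare, and look ahead during the embedding so that every partly embedded neighbourhood has few bad completions. In addition, [3] builds a chain of auxiliary hypergraphs. In [6], vertices with few candidates are postponed, the rounds are chosen adaptively, and the possible forms of a hypergraph candidate set are enumerated.

We need none of these steps. We keep a homomorphism of the whole of $H$ at all times, and let $A_v$ be the set of places to which $v$ could be moved. Individual sets $A_v$ may be small. We only require
$$\sum_v \frac1{|A_v|}\le\frac12,$$
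which follows from linearity of expectation and Markov's inequality. The argument is the same in every uniformity. Our constant is larger than those of [3] and [6], and we claim no quantitative improvement (see Section 3).

### Borrowed ideas

Passing to a positive density of monochromatic cliques is standard, and is used in [3, 6, 11]. The principle that a set containing a random point is unlikely to be small underlies dependent random choice [9]. It is also central in [6], which likewise starts from one clique and treats one independent set per round. Placing vertices at random, with the smallest candidate sets first, is a device used by Lee [12]. The move we make is a variant of the heat-bath update of Glauber dynamics.

## 2. The proof

Two distinct vertices of $H$ are *neighbours* if they lie in a common edge. Write $\Gamma(v)$ for the set of neighbours of $v$. Distance and independence refer to this neighbour graph, so an independent set meets each edge at most once. A set $S\subseteq V(H)$ is *$r$-close* if any two of its vertices are at distance at most $r$ in $H$.

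Let $G$ be a $k$-graph, and suppose that each of the $n$ vertices $v$ of $H$ has a target set $W_v\subseteq V(G)$ of size $N$. All our maps send each $v$ into $W_v$, so there are $N^{|S|}$ maps on a set $S$. A *homomorphism* is a map on $V(H)$ that sends every edge of $H$ onto an edge of $G$. A random homomorphism $\varphi$ is *$(r,K)$-spread* if
$$\Pr(\varphi|_S=x)\le K N^{-|S|}\qquad\text{for every $r$-close set $S$ and every map $x$ on $S$.}$$

**Lemma.** *Let $I\subseteq V(H)$ be independent, let $r\ge0$, and suppose that every $r$-close set has at most $m$ vertices. Let $\varphi$ be an $(r+2,K)$-spread random homomorphism, where $N\ge4Kn$. Then there is an $(r,2^{m+1}K)$-spread random homomorphism $\psi$, every outcome of which is injective on $I$ and agrees outside $I$ with an outcome of $\varphi$.*

*Proof.* For $v\in I$ and a map $x$ whose domain contains $\Gamma(v)$, put
$$A_v(x)=\{y\in W_v:\ x(e\setminus\{v\})\cup\{y\}\in E(G)\text{ for every edge $e\ni v$ of $H$}\}.$$
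This set depends only on $x|_{\Gamma(v)}$, and we always have $\varphi(v)\in A_v(\varphi)$.

Suppose that $J\subseteq I$, that $T\subseteq V(H)\setminus I$ contains $\Gamma(v)$ for all $v\in J$, and that $J\cup T$ is $(r+2)$-close. If $\varphi|_T=x$, then there are at most $\prod_{v\in J}|A_v(x)|$ possibilities for $\varphi|_{J\cup T}$. Hence
$$\Pr(\varphi|_T=x)\le KN^{-|J\cup T|}\prod_{v\in J}|A_v(x)|.\tag{1}$$
We use this inequality twice.

*Constructing $\psi$.* Apply (1) with $J=\{v\}$ and $T=\Gamma(v)$. Dividing by $|A_v(x)|$ and summing over the at most $N^{|T|}$ maps $x$ of positive probability gives
$$\mathbb E\,\frac1{|A_v(\varphi)|}\le \frac KN\le\frac1{4n}.$$
By Markov's inequality, the event
$$\mathcal E=\Big\{\sum_{v\in I}\frac1{|A_v(\varphi)|}\le\frac12\Big\}$$
has probability at least $1/2$.

Sample $\varphi$ conditioned on $\mathcal E$, and list $I$ in nondecreasing order of $|A_v(\varphi)|$, breaking ties in a fixed way. If $v$ is the $j$th vertex, then the first $j$ terms of the sum are each at least $1/|A_v(\varphi)|$. So $|A_v(\varphi)|\ge2j$.

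Going through $I$ in this order, choose $\psi(v)$ uniformly among the elements of $A_v(\varphi)$ not chosen for earlier vertices of $I$. There are always at least $|A_v(\varphi)|/2$ of them. Outside $I$ put $\psi=\varphi$. Then $\psi$ is injective on $I$, and it is a homomorphism because each edge meets $I$ at most once.

*Checking that $\psi$ is spread.* Let $S$ be $r$-close. Put
$$J=S\cap I,\qquad T=(S\setminus I)\cup\bigcup_{v\in J}\Gamma(v).$$
Then $T$ is disjoint from $I$ and $J\cup T$ is $(r+2)$-close, so (1) applies.

Let $x$ be a possible value of $\psi|_{J\cup T}$. For this value to occur, we first need $\varphi|_T=x|_T$. Then each $v\in J$ must be sent to $x(v)$, which has probability at most $2/|A_v(x)|$ given $\varphi$ and all earlier choices. Therefore
$$\Pr(\psi|_{J\cup T}=x)\le\frac{\Pr(\varphi|_T=x|_T)}{\Pr(\mathcal E)}\prod_{v\in J}\frac2{|A_v(x)|}\overset{(1)}{\le}2^{|J|+1}KN^{-|J\cup T|}.$$
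Each map on $S$ has $N^{|J\cup T|-|S|}$ extensions to $J\cup T$, and $|J|\le m$. Summing over these extensions gives the required bound $2^{m+1}KN^{-|S|}$. ∎

**Proof of the Theorem.** Put
$$\ell=(k-1)\Delta+1,\qquad m=\ell^{2\ell},\qquad R=r_q\big(K^{(k)}_{\ell m}\big),\qquad K=q\binom R{\ell m}.$$
These numbers depend only on $k,q,\Delta$. Let $N=2^{(m+1)\ell}Kn$. We show that $r_q(H)\le RN$.

A ball of radius $r$ in $H$ has at most $\ell^r$ vertices. So every $2\ell$-close set has at most $m$ vertices, and greedy colouring gives labellings
$$a:V(H)\to[\ell],\qquad b:V(H)\to[m]$$
such that neighbours have different $a$-labels and $b$ is injective on every $2\ell$-close set.

Consider a $q$-colouring of $K_{RN}^{(k)}$. Split its vertices into $R$ blocks of size $N$, and pick one vertex from each block, uniformly and independently. Some $\ell m$ of the picked vertices always form a monochromatic clique. By the pigeonhole principle, there are $\ell m$ fixed blocks and a fixed colour, say red, such that the vertices picked from these blocks form a red clique with probability at least $1/K$. Name these blocks $V_{i,j}$, for $i\in[\ell]$ and $j\in[m]$, and let $z_{i,j}$ be the vertex picked from $V_{i,j}$.

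Let $G$ be the red $k$-graph. Condition on the $z_{i,j}$ forming a red clique, and put
$$W_v=V_{a(v),b(v)},\qquad \varphi(v)=z_{a(v),b(v)}.$$
The vertices of an edge have distinct $a$-labels, so $\varphi$ is a homomorphism. It is $(2\ell,K)$-spread: the vertices of a $2\ell$-close set use distinct blocks, and the conditioning multiplies probabilities by at most $K$.

Now apply the Lemma to $I=a^{-1}(1),\dots,a^{-1}(\ell)$ in turn. After $i$ applications we have a $(2\ell-2i,\,2^{(m+1)i}K)$-spread random homomorphism that is injective on each of $a^{-1}(1),\dots,a^{-1}(i)$. For $i<\ell$ we can continue, since $N\ge4\cdot2^{(m+1)i}Kn$.

The final homomorphism is injective on every class $a^{-1}(i)$, and different classes use disjoint blocks. Any outcome of it is therefore a red copy of $H$. ∎

## 3. A remark on the constant

This section is not needed for the Theorem. Fix $k\ge3$ and $q$, and let $\Delta\ge2$. Erdős and Rado [8] proved that $r_q(K_t^{(k)})\le \mathrm{tw}_k(O(t))$. Section 2 therefore gives $C\le\mathrm{tw}_{k+1}(O(\Delta\log\Delta))$.

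One exponential can be removed by changing only the initial homomorphism, using the standard convexity argument for blow-ups (compare [7]). Keep $\ell,m,a,b$ as above, but put
$$R=r_q\big(K_\ell^{(k)}\big),\qquad K=(qR^\ell)^{m^\ell},\qquad N=2^{(m+1)\ell}Kn.$$
The same pigeonhole argument gives blocks $V_1,\dots,V_\ell$ of size $N$ such that a random transversal is, say, a red clique with probability at least $1/(qR^\ell)$. Pick independent uniform vertices $z_{i,j}\in V_i$ for $i\in[\ell]$ and $j\in[m]$.

If $f\ge0$ and $y_1,\dots,y_m$ are independent copies of $y$, all independent of $w$, then Jensen's inequality gives
$$\mathbb E\prod_{j=1}^m f(y_j,w)=\mathbb E_w\big(\mathbb E_y f(y,w)\big)^m\ge(\mathbb E f)^m.$$
Apply this to each of the $\ell$ coordinates in turn, starting with the indicator of being a red clique. It follows that, with probability at least $1/K$, all the tuples $(z_{1,j_1},\dots,z_{\ell,j_\ell})$ are red cliques.

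Conditioned on this event, $\varphi(v)=z_{a(v),b(v)}$ is a $(2\ell,K)$-spread random homomorphism with target sets $W_v=V_{a(v)}$. Applying the Lemma $\ell$ times as before gives
$$r_q(H)\le R\,2^{(m+1)\ell}(qR^\ell)^{m^\ell}\,n.$$
For $k\ge4$ this is $\mathrm{tw}_k(O(\Delta))\,n$, which recovers the bound of [3]. For $k=3$ it is $2^{2^{O(\Delta^2\log\Delta)}}n$. This has the same tower height as the bounds in [3] and [6], with a larger top exponent.

## References

1. D. Bradač, Z. Hunter and B. Sudakov, *Lower bounds for Ramsey numbers of bounded degree hypergraphs*, arXiv:2502.20863.
2. V. Chvátal, V. Rödl, E. Szemerédi and W. T. Trotter, *The Ramsey number of a graph with bounded maximum degree*, J. Combin. Theory Ser. B 34 (1983), 239–243.
3. D. Conlon, J. Fox and B. Sudakov, *Ramsey numbers of sparse hypergraphs*, Random Structures Algorithms 35 (2009), 1–14.
4. O. Cooley, N. Fountoulakis, D. Kühn and D. Osthus, *3-uniform hypergraphs of bounded degree have linear Ramsey numbers*, J. Combin. Theory Ser. B 98 (2008), 484–505.
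5. O. Cooley, N. Fountoulakis, D. Kühn and D. Osthus, *Embeddings and Ramsey numbers of sparse k-uniform hypergraphs*, Combinatorica 29 (2009), 263–297.
6. N. Draganić and B. Sudakov, *Ramsey numbers of sparse graphs: the power of many cliques*, arXiv:2612.02430.
7. P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964), 183–190.
8. P. Erdős and R. Rado, *Combinatorial theorems on classifications of subsets of a given set*, Proc. London Math. Soc. (3) 2 (1952), 417–439.
9. J. Fox and B. Sudakov, *Dependent random choice*, Random Structures Algorithms 38 (2011), 68–99.
10. Y. Ishigami, *Linear Ramsey numbers for bounded-degree hypergraphs*, arXiv:math/0612601.
11. A. V. Kostochka and V. Rödl, *On Ramsey numbers of uniform hypergraphs with given maximum degree*, J. Combin. Theory Ser. A 113 (2006), 1555–1564.
12. C. Lee, *Ramsey numbers of degenerate graphs*, Ann. of Math. 185 (2017), 791–829.
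13. B. Nagle, S. Olsen, V. Rödl and M. Schacht, *On the Ramsey number of sparse 3-graphs*, Graphs Combin. 24 (2008), 205–228.
14. F. P. Ramsey, *On a problem of formal logic*, Proc. London Math. Soc. (2) 30 (1930), 264–286.
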